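# A short proof of Dinh's theorem on Julia sets laminated by real hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh proved that a regular polynomial endomorphism of $\mathbb C^k$ whose Julia set is somewhere laminated by real hypersurfaces of class $C^{2+\epsilon}$ is the homogeneous lift of a Lattès map. We give a short proof, which needs only class $C^2$. Rescaling produces an entire map $\varphi$ that pulls the Green function back to $\max(0,\operatorname{Re}w+|z|^2)$. The theorem then follows from a connectedness argument and Liouville's theorem.

## 1. Introduction

Let $f$ be a polynomial endomorphism of $\mathbb C^k$, $k\ge2$, of degree $d\ge 2$, which extends holomorphically to $\mathbb P^k$. Its Green function $G=\lim d^{-n}\log^+|f^n|$ is continuous, nonnegative and plurisubharmonic (psh), and

$$G\circ f=d\cdot G,\qquad G(x)=\log^+|x|+O(1). \tag{1}$$

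The set $K=\{G=0\}$ is compact. It contains the Julia set of maximal order $J=\operatorname{supp}(dd^cG)^k$. See [1] for these facts.

Following [8], we say that $J$ is *laminated by real hypersurfaces of class $C^2$* in an open set if each point of that set has a neighbourhood $V$ with $J\cap V=\lambda^{-1}(E)$, where $\lambda:V\to\mathbb R$ is a $C^2$ submersion and $E\subset\mathbb R$ is closed.

An endomorphism $g$ of $\mathbb P^m$ of degree $d$ is a *Lattès map* if $g\circ\sigma=\sigma\circ L$, where

- $L$ is an affine map of $\mathbb C^m$ with linear part $\sqrt d\,U$, with $U$ unitary;
- $\sigma:\mathbb C^m\to\mathbb P^m$ is a ramified covering whose fibres are the orbits of a discrete cocompact group of complex affine isometries.

**Theorem.** *Suppose that in some open subset of $\mathbb C^k$ the set $J$ is nonempty and laminated by real hypersurfaces of class $C^2$. Then $f$ is homogeneous after a translation of coordinates, and its restriction to the hyperplane at infinity is a Lattès map.*

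### Previous results

Dinh [8, Théorème 1.3] proved this for laminations of class $C^{2+\epsilon}$. He notes that his argument does not reach $C^2$. Berteloot and Loeb [6, 7] proved that an endomorphism of $\mathbb P^m$ is a Lattès map if its Green current is smooth and strictly positive on an open set. This corresponds to the case where homogeneity and strict pseudoconvexity are given in advance. Berteloot and Dupont [5] characterized Lattès maps by the absolute continuity of the equilibrium measure, by a reduction to [7].

I know of no proof of Dinh's theorem other than the original one. It uses the density of repelling cycles, Sternberg's normal form, Zalcman's lemma, theorems of Trépreau and Freeman, the classification of local maps of the sphere, the equidistribution of preimages, and stable manifolds at infinity. It also needs separate arguments for the cocompactness of the deck group and for its transitivity on fibres.

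### What is new

The proof below uses none of those tools and no result from [5–8]. The dynamics enters only through (1). There are four steps.

1. A farthest-point argument finds a strictly convex leaf. On its outer side, $G$ is comparable to the distance to the leaf.
2. Rescaling gives an entire map $\varphi$ with $G\circ\varphi=\max(0,\operatorname{Re}w+|z|^2)$.
3. The maps satisfying this identity form a compact family. By connectedness, each of them covers $\mathbb C^k\setminus K$, and any two differ by an explicit affine map. This yields the semiconjugacy, the transitivity and the cocompactness together.
4. Liouville's theorem shows that $\partial_w\varphi-\varphi$ is constant, which gives homogeneity.

The improvement to $C^2$ costs nothing, and the Berteloot–Loeb theorem follows as a corollary.

Several ideas are borrowed. The model function, the group $H$ and the final form of $\varphi$ appear in [8], where they are reached differently. Recognizing deck transformations as Euclidean isometries goes back to [7]. The anisotropic dilations are those of Pinchuk's scaling method (see [4]). Rescaling the iterates at well-chosen points is in the spirit of Mayer [11] and of [5].

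### Standard tools

We use the theorems of Montel, Liouville, Riemann and Hartogs. We also use that a holomorphic map with discrete fibres between open subsets of $\mathbb C^k$ is open and is locally a finite branched covering [12, Ch. 15]. Finally, we need two facts of Bedford–Taylor theory, which hold for every $f$.

**(A)** ($G$ is maximal off $J$; [2], [10, §3.7].) *Let $W$ be a bounded open set disjoint from $J$. Let $v$ be psh on $W$ and continuous on $\overline W$. If $v\le G$ on $\partial W$, then $v\le G$ on $W$.*

**(B)** ($J$ is the Shilov boundary of $K$; [3].) *If an open set $V$ meets $J$, there is a polynomial $P$ such that all maximum points of $|P|$ on $J$ lie in $V$.*

In fact (B) follows quickly from (A). Take a ball $B\Subset V$ meeting $J$. Inside $B$, replace $G$ by the solution of $(dd^cv)^k=0$ with the same boundary values [2]. This gives a continuous psh function $v\ge G$ on $\mathbb C^k$ with $v\not\equiv G$. By (A) on $B\setminus J$, it is positive somewhere on $J$, whereas it vanishes on $J\setminus B$. Since psh hulls and polynomial hulls in $\mathbb C^k$ coincide [9, Thm 4.3.4], (B) follows.

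**Notation.** We write $(z,w)\in\mathbb C^{k-1}\times\mathbb C$ and $u^+=\max(u,0)$. Hermitian products are linear in the first variable.

## 2. The Green function near a convex leaf

This is the only section that uses the lamination.

**Proposition 1.** *There are local holomorphic coordinates $(z,w)$ centred at some point $a$, a constant $C\geq 1$, and a $C^2$ function $r=\operatorname{Re}w+h(z,\operatorname{Im}w)$ such that*

$$C^{-1}r^+\le G\le Cr^+\quad\text{near }a.$$

*Here $h$ and its first derivatives vanish at $0$, and the real Hessian of $h(\cdot,0)$ at $0$ is positive definite.*

**Proof.** *Choice of the point.* Write $J\cap V=\lambda^{-1}(E)\neq\emptyset$, and take $P$ as in (B). Put $F(x)=(P(x),\varepsilon x)\in\mathbb C^{k+1}$. For small $\varepsilon>0$, the maximum of $|F|$ on $J$ is attained at a point $a\in V$. For $x\in J$,

$$0\ge |F(x)|^2-|F(a)|^2\ge 2\operatorname{Re}\langle F(x)-F(a),F(a)\rangle+\varepsilon^2|x-a|^2 .$$

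So there is a polynomial $Q$ with

$$Q(a)=0,\qquad \operatorname{Re}Q(x)\le-|x-a|^2\quad\text{for }x\in J. \tag{2}$$

Normalize $\lambda(a)=0$, and let $M=\{\lambda=0\}\subset J$ be the leaf through $a$.

The differential of $Q$ at $a$ is nonzero. Otherwise, by (2), the quadratic part $Q_2$ of $Q$ at $a$ would satisfy $\operatorname{Re}Q_2(v)\le-|v|^2$ on $T_aM$. This is impossible, because $T_aM$ contains a complex line (as $k\ge2$) and $Q_2(iv)=-Q_2(v)$.

Complete $w=Q$ by affine functions $z_1,\dots,z_{k-1}$ to local coordinates centred at $a$. By (2), $M$ is tangent to $\{\operatorname{Re}w=0\}$, and near $a$ it is the zero set of a $C^2$ function

$$r=\operatorname{Re}w+h(z,\operatorname{Im}w),\qquad h(0)=0,\quad h(z,y)\ge c(|z|^2+y^2),$$

with $c>0$. Thus $h$ has positive definite Hessian at $0$, and $r$ is convex near $a$ in these coordinates.

*Position of $J$ and $K$.* After changing the sign of $\lambda$ if necessary, $\lambda$ and $r$ have the same sign near $a$. By (2), the points $(0,t)$ with small $t>0$ are not in $J$. So $E$ misses an interval $(0,\eta)$, and $r\le0$ on $J$ near $a$.

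Fix a small coordinate neighbourhood $B=\{|z|<\alpha,\ |w|<\beta\}$, with $\beta<c\alpha^2$, such that $r$ is convex on $B$ and $r\le 0$ on $J\cap B$. We have $r>0$ when $|z|=\alpha$ and $|w|<\beta$. So each slice of $B\cap\{r<0\}$ with $w$ fixed has its boundary in $M$, where $G=0$. By the maximum principle, $G=0$ on $B\cap\{r\le0\}$.

It remains to treat points $x=(z,w)$ near $a$ with $r(x)>0$. For such a point put $p=(z,w-r(x))\in M$.

*Upper bound.* Since $M$ is $C^2$, the point $p$ lies on the boundary of a Euclidean ball of $\mathbb C^k$ contained in $B\cap\{r\le0\}$, with radius $\kappa$ independent of $p$. Let $x_0$ be its centre. On each complex line through $x_0$, the function $G-\log(|\cdot-x_0|/\kappa)$ is bounded and subharmonic outside the ball, and it vanishes on the boundary circle. It is therefore nonpositive there, and

$$G(x)\le\log\frac{|x-x_0|}{\kappa}\le\frac{|x-p|}{\kappa}\le Cr(x).$$

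*Lower bound.* Let $\ell_p$ be the real affine function of $(z,w)$ tangent to $r$ at $p$. Then $\ell_p(x)=r(x)$. As $z$ and $w$ are polynomials, $\ell_p$ is a pluriharmonic function on all of $\mathbb C^k$. It tends to $\operatorname{Re}Q$ locally uniformly as $p\to a$.

On $J\cap B$, convexity gives $\ell_p\le r\le0$. On $J\setminus B$, (2) gives $\ell_p<0$ when $p$ is near $a$. Moreover $\ell_p\le C$ on the compact set $\{G=1\}$, with $C$ independent of $p$. Apply (A) to $\ell_p/C$ on $\{G<1\}\setminus J$. This gives $r(x)=\ell_p(x)\le CG(x)$. ∎

## 3. Rescaling

On $\mathbb C^{k-1}\times\mathbb C$ put

$$\rho(z,w)=\operatorname{Re}w+|z|^2,\qquad D=\{\rho>0\},\qquad \delta_t(z,w)=(\sqrt t\,z,tw)\quad(t>0).$$

Then $\rho\circ\delta_t=t\rho$. Let $H$ be the group of affine maps

$$\tau(z,w)=\big(Uz+\zeta,\ w-2\langle Uz,\zeta\rangle-|\zeta|^2+is\big), \tag{3}$$

where $U$ is unitary, $\zeta\in\mathbb C^{k-1}$ and $s\in\mathbb R$. This group preserves $\rho$, is transitive on each level set of $\rho$, and commutes with translations in $w$.

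By (1) and Montel's theorem, a family of holomorphic maps $\varphi$ into $\mathbb C^k$ is relatively compact whenever the functions $G\circ\varphi$ are locally uniformly bounded. We use this repeatedly.

**Proposition 2.** *There is a holomorphic map $\varphi:\mathbb C^k\to\mathbb C^k$ with $G\circ\varphi=\rho^+$.*

**Proof.** *First rescaling.* Let $\chi$ be the inverse of the chart in Proposition 1, and let $q$ be the quadratic part of $h(\cdot,0)$. By Taylor's formula, $\varepsilon^{-1}r\circ\delta_\varepsilon\to\operatorname{Re}w+q(z)$ locally uniformly as $\varepsilon\to0$.

Take $\varepsilon=d^{-n}$. The maps $\psi_n=f^n\circ\chi\circ\delta_\varepsilon$ are defined on any given ball for large $n$, and $G\circ\psi_n=\varepsilon^{-1}G\circ\chi\circ\delta_\varepsilon$. By Proposition 1, a subsequence converges to an entire map $\psi$, and $G\circ\psi$ lies between $C^{-1}$ and $C$ times $(\operatorname{Re}w+q(z))^+$.

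The Hermitian part $\frac12(q(z)+q(iz))$ of $q$ is positive definite. So $q(z)=|Tz|^2+\operatorname{Re}S(z)$, with $T$ complex linear and invertible and $S$ a holomorphic quadratic form. After composing $\psi$ with the inverse of $(z,w)\mapsto(Tz,w+S(z))$, we have

$$C^{-1}\rho^+\le G\circ\psi\le C\rho^+. \tag{4}$$

*Second rescaling.* Put $u=G\circ\psi$. Its Laplacian in the variable $w$ is a locally finite positive measure $\nu=\Delta_wu$ on $\mathbb C^k$. We rescale at points of $\partial D$ near which $\nu|_D$ has little mass.

Let $p=(\zeta,s)$ range over the unit ball $\Pi$ of $\mathbb C^{k-1}\times\mathbb R$, and let $\tau_p$ be the map (3) with $U=I$. For $\varepsilon=d^{-n}$ put

$$A_{p,\varepsilon}=\tau_p\circ\delta_\varepsilon,\qquad \psi_{p,\varepsilon}=f^n\circ\psi\circ A_{p,\varepsilon},\qquad u_{p,\varepsilon}=G\circ\psi_{p,\varepsilon}=\varepsilon^{-1}u\circ A_{p,\varepsilon}.$$

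Since $\rho\circ A_{p,\varepsilon}=\varepsilon\rho$, all the maps $\psi_{p,\varepsilon}$ satisfy (4).

Fix $R>0$ and let $D_R=\{|z|<R,\ |\operatorname{Im}w|<R,\ 0<\rho<R\}$. The affine map $A_{p,\varepsilon}$ multiplies vectors in the $w$-direction by $\varepsilon$, and its real Jacobian is $\varepsilon^{k+1}$. Hence

$$(\Delta_wu_{p,\varepsilon})(D_R)=\varepsilon^{-1}\varepsilon^{2}\varepsilon^{-(k+1)}\,\nu(A_{p,\varepsilon}D_R)=\varepsilon^{-k}\nu(A_{p,\varepsilon}D_R).$$

The sets $A_{p,\varepsilon}D_R$ lie in $N\cap\{0<\rho<R\varepsilon\}$, where $N$ is a ball depending only on $R$. Suppose a given point lies in $A_{p,\varepsilon}D_R$. By (3), this confines $\zeta$ to a ball of radius $R\sqrt\varepsilon$ in $\mathbb C^{k-1}$. For each $\zeta$, it confines $s$ to an interval of length $2R\varepsilon$. So the set of such $p$ has volume at most $C_R\,\varepsilon^k$. By Fubini's theorem,

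$$\int_\Pi(\Delta_wu_{p,\varepsilon})(D_R)\,dp\le C_R\;\nu\big(N\cap\{0<\rho<R\varepsilon\}\big).$$

The right side tends to $0$ with $\varepsilon$, because these sets have finite measure and decrease to the empty set.

For each integer $j\ge1$ we can therefore choose $p_j$ and $\varepsilon_j$ with $(\Delta_wu_{p_j,\varepsilon_j})(D_j)<1/j$. Let $\varphi$ be a limit of a subsequence of $\psi_{p_j,\varepsilon_j}$, and put $v=G\circ\varphi$. Then $C^{-1}\rho^+\le v\le C\rho^+$, and $\Delta_wv=0$ on $D$ in the sense of distributions.

*The limit.* As $v$ is continuous, each function $v(z,\cdot)$ is harmonic on the half-plane $\operatorname{Re}w>-|z|^2$. It vanishes on the boundary line and grows at most linearly. By Schwarz reflection and Liouville's theorem, $v=m(z)\rho^+$ with $C^{-1}\le m(z)\le C$.

Now $m(z)=\lim_{t\to+\infty}v(z,t)/t$ locally uniformly. So $m$ is a bounded psh function on $\mathbb C^{k-1}$, hence a constant. The map $\varphi\circ\delta_{1/m}$ has the required property. ∎

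## 4. Uniqueness and surjectivity

Let $\mathcal F$ be the family of all holomorphic maps $\varphi:\mathbb C^k\to\mathbb C^k$ with $G\circ\varphi=\rho^+$. It is nonempty, compact, and stable under $\varphi\mapsto\varphi\circ\tau$ for $\tau\in H$.

Put $\Omega=\mathbb C^k\setminus K=\{G>0\}$. By the maximum principle $\Omega$ has no bounded component, so it is connected.

**Proposition 3.** *Let $\varphi,\psi\in\mathcal F$.*

(a) *The map $\varphi:D\to\Omega$ has discrete fibres. In particular it is open.*

(b) *If $p,q\in D$ and $\varphi(p)=\psi(q)$, there is $\tau\in H$ with $\psi=\varphi\circ\tau$ and $\tau(q)=p$.*

(c) *$\varphi(D)=\Omega$. Consequently $\mathcal F=\{\varphi\circ\tau:\tau\in H\}$.*

**Proof.** (a) A fibre of positive dimension would contain a nonconstant holomorphic disc $t\mapsto(z(t),w(t))$ on which $\rho=G\circ\varphi$ is constant. Taking the Laplacian in $t$ gives $z'=0$. Then $\operatorname{Re}w$ is constant, and so is $w$, a contradiction.

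(b) Suppose first that $p$ is not a critical point of $\varphi$. The germ $\tau=\varphi^{-1}\circ\psi$ sends $q$ to $p$ and satisfies $\rho\circ\tau=\rho$. Write $\tau=(\tau_1,\tau_2)$, with values in $\mathbb C^{k-1}\times\mathbb C$. Then

$$\operatorname{Re}\tau_2+|\tau_1|^2=\operatorname{Re}w+|z|^2. \tag{5}$$

Comparing Levi forms gives $|\partial_\xi\tau_1|=|\xi_1|$ for every constant vector $\xi=(\xi_1,\xi_2)$. A holomorphic map of constant norm is constant. Hence $\tau_1$ is affine, and $\tau_1=Uz+\zeta$ with $U$ unitary. Now (5) determines $\tau_2$ up to an imaginary constant, so $\tau$ has the form (3). By the identity theorem, $\psi=\varphi\circ\tau$ on $\mathbb C^k$.

In general, by (a) there are noncritical points $p_n\to p$ of $\varphi$. Since $\psi$ is open on $D$, for large $n$ there are points $q_n\to q$ with $\psi(q_n)=\varphi(p_n)$. We obtain $\tau_n\in H$ with $\psi=\varphi\circ\tau_n$ and $\tau_n(q_n)=p_n$. The last equation bounds the parameters $\zeta$ and $s$ of $\tau_n$. So a subsequence converges to the required $\tau\in H$.

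(c) Let $\Omega'$ be the union of the sets $\psi(D)$ for $\psi\in\mathcal F$. It is nonempty and open. It is also closed in $\Omega$. Indeed, let $x_n\in\Omega'$ tend to $x\in\Omega$. As $H$ is transitive on the level sets of $\rho$, we can write $x_n=\psi_n(0,G(x_n))$ with $\psi_n\in\mathcal F$. By compactness, $x=\psi(0,G(x))$ for some $\psi\in\mathcal F$.

Thus the open sets $\psi(D)$ cover the connected set $\Omega$. By (b), any two of them are equal or disjoint. So each of them equals $\Omega$. The last assertion now follows from (b). ∎

## 5. Proof of the theorem

Fix $\varphi\in\mathcal F$.

### The form of $\varphi$

By Proposition 3(b), two points in a fibre of $\varphi|_D$ are related by some $\tau\in H$ with $\varphi\circ\tau=\varphi$. As $\tau$ commutes with translations in $w$, we also have $(\partial_w\varphi)\circ\tau=\partial_w\varphi$. So there is a map $Y:\Omega\to\mathbb C^k$ with

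$$Y\circ\varphi=\partial_w\varphi-\varphi\quad\text{on }D.$$

The map $Y$ is continuous, because $\varphi:D\to\Omega$ is open and onto. Locally $\varphi$ is a finite branched covering, and $Y$ is holomorphic off the branch locus. By Riemann's extension theorem, $Y$ is holomorphic on $\Omega$. By Hartogs' theorem, it extends to $\mathbb C^k$.

Let $x=\varphi(z,w)\in\Omega$. For complex $t$ with $|t|<G(x)$, we have $G(\varphi(z,w+t))=G(x)+\operatorname{Re}t$. By (1),

$$|e^{-t}\varphi(z,w+t)|\le C_0\,e^{G(x)}$$

on this disc, with $C_0$ depending only on $f$. The derivative of $e^{-t}\varphi(z,w+t)$ at $t=0$ is $Y(x)$. Cauchy's inequality gives

$$|Y(x)|\le C_0\,\frac{e^{G(x)}}{G(x)}=o(|x|)\qquad\text{as }x\to\infty.$$

By Liouville's theorem $Y$ is a constant, say $-b$. So $\partial_w\varphi=\varphi-b$ on $\mathbb C^k$. Moving the origin of the target to $b$, we get

$$\varphi(z,w)=e^w\theta(z)$$

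with $\theta:\mathbb C^{k-1}\to\mathbb C^k$ holomorphic. The map $\theta$ has no zero, since $G\circ\varphi$ is nonconstant on every line $z=\text{const}$.

### Homogeneity

By (1), the map $f\circ\varphi\circ\delta_{1/d}$ belongs to $\mathcal F$. By Proposition 3(c), $f\circ\varphi=\varphi\circ\tau\circ\delta_d$ for some $\tau\in H$. In view of (3), this reads

$$f\big(e^w\theta(z)\big)=e^{d\cdot w+\ell(z)}\,\theta(Lz),\qquad Lz=\sqrt d\,Uz+\zeta, \tag{6}$$

with $\ell$ affine and $U$ unitary. Hence $f(e^tx)=(e^{t})^df(x)$ for all $t\in\mathbb C$ and all $x$ in the open set $\Omega$. So $f$ is homogeneous.

### The Lattès property

Let $\pi:\mathbb C^k\setminus\{0\}\to\mathbb P^{k-1}$ be the projection. The restriction $g$ of $f$ to the hyperplane at infinity satisfies $g\circ\pi=\pi\circ f$. Put $\sigma=\pi\circ\theta$. By (6),

$$g\circ\sigma=\sigma\circ L.$$

The map $\sigma$ is open and onto, because $\sigma(z)=\pi(\varphi(z,w))$ and $\varphi:D\to\Omega$ is open and onto. Let $\Gamma$ be the group of complex affine isometries $\gamma$ of $\mathbb C^{k-1}$ with $\sigma\circ\gamma=\sigma$.

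*The fibres of $\sigma$ are the orbits of $\Gamma$.* If $\sigma(z)=\sigma(z')$, choose $w,w'$ with $e^w\theta(z)=e^{w'}\theta(z')\in\Omega$. Proposition 3(b) gives $\tau\in H$ with $\varphi\circ\tau=\varphi$ and $\tau(z,w)=(z',w')$. The first component of $\tau$ belongs to $\Gamma$ and sends $z$ to $z'$.

*$\Gamma$ is discrete.* Being onto, $\sigma$ has a noncritical point, so it is injective on some ball. An element of $\Gamma$ close to the identity maps the concentric ball of half the radius into that ball. It therefore fixes the smaller ball pointwise, and is the identity.

*$\Gamma$ is cocompact.* The open sets $\sigma(\{|z|<R\})$ increase with $R$ and cover the compact space $\mathbb P^{k-1}$. So one of them is the whole space, and the corresponding ball meets every orbit.

A discrete group of Euclidean isometries acts properly discontinuously. Thus $\sigma$ is the ramified covering $\mathbb C^{k-1}\to\mathbb C^{k-1}/\Gamma\simeq\mathbb P^{k-1}$, and $g$ is a Lattès map. ∎

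## 6. The Berteloot–Loeb theorem

**Corollary** (cf. [7] and [8, Corollaire 1.5]). *Let $g$ be an endomorphism of $\mathbb P^m$, $m\ge1$, of degree at least $2$. Suppose that on some nonempty open set its Green current has a $C^2$ potential with positive definite Levi form. Then $g$ is a Lattès map.*

**Proof.** Let $f$ be a homogeneous lift of $g$ to $\mathbb C^{m+1}$, and put $G_0=\lim d^{-n}\log|f^n|$. Then $G=G_0^+$.

For a local holomorphic section $s$ of $\pi$, the function $h=G_0\circ s$ is a potential of the Green current. So it is $C^2$ with positive definite Levi form in a suitable chart $z$. After multiplying $s$ by the exponential of a polynomial of degree at most $2$, we may assume that the second-order Taylor polynomial of $h$ at $0$ is its Levi form.

In the coordinates $(z,w)\mapsto e^ws(z)$ we have $G=(\operatorname{Re}w+h(z))^+$. This is the conclusion of Proposition 1, so Sections 3–5 apply. ∎
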